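\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round,comma]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tX}{\widetilde X}
\newcommand{\tU}{\widetilde U}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tx}{\tilde x}
\newcommand{\ta}{\tilde a}
\newcommand{\tg}{\tilde g}
\newcommand{\tc}{\tilde c}

\title{A Short Proof of Strong Existence and Pathwise Uniqueness\\
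for Cyclically Catalytic Branching Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiong and Xu used Malliavin compactness to construct strong solutions of
cyclically catalytic branching equations with state-dependent coefficients.
We give an elementary proof of their theorem, including its critical case, and
allow the initial point to lie on the boundary. We compare the regularized square
roots of two solutions by It\^o's formula. The singular terms have a favorable sign,
and Fatou's lemma removes the regularization without any information on the
behavior of the solutions at the boundary. Gronwall's inequality gives pathwise
uniqueness, and the Yamada--Watanabe theorem gives the strong solution.
\end{abstract}

\begin{quote}
\small
\noindent\textbf{MSC 2020}\quad Primary 60H10; secondary 60J60, 60J80.
\par\noindent\textbf{Keywords}\quad Catalytic branching; Hellinger distance;
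square-root diffusion; strong solution; pathwise uniqueness.
\end{quote}

\section{Introduction}\label{sec1}

Take a population of particles of mass $1/n$, each of which, at rate $n\gamma$,
is replaced by zero or two particles according to the toss of a fair coin. As
$n\to\infty$, the total mass is approximated by Feller's diffusion
$\dd X_t=\sqrt{\gamma X_t}\dd W_t$, for which pathwise uniqueness goes back to
\citet{YW}. In a catalytic model there are several types of particles, and the
branching rate of one type is proportional to the mass of another. \citet{DP}
studied two types that move in space and catalyze each other, and \citet{FX}
studied $K$ types arranged in a cycle.

Without spatial motion, and with a general drift and state-dependent rates, the
cyclic model is the stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
  \dd X_t^i=b_i(X_t)\dd t+\sigma_i(X_t)\dd W_t^i,
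  \qquad \sigma_i(x):=\sqrt{\gamma_i(x)x_ix_{i+1}},
  \qquad i=1,\ldots,K.
\end{equation}
Here $W$ is a standard Brownian motion in $\R^K$, indices are read modulo $K$,
and a solution is a continuous adapted process with values in
$\R_+^K=[0,\infty)^K$. The basic example is the affine system, in which the
$\gamma_i$ are constant and $b_i(x)=\sum_jq_{ij}x_j+\theta_i$, with $\theta_i\ge0$
and $q_{ij}\ge0$ for $j\ne i$.

Uniqueness in law for square-root diffusions on the orthant was studied by
\citet{ABBP} and \citet{BP}, and for \eqref{eq:sde} by \citet{DP2}. Pathwise
uniqueness was obtained by \citet{DFX} and \citet{He} for systems in which zero is
a trap for each coordinate. \citet{XXa} treated drifts that push a coordinate back
into the interior. Their hypotheses, with two redundant clauses omitted, are as
follows. We call a function $C^2$ if it has a $C^2$ extension to a neighborhood of
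$\R_+^K$.

\begin{assumption}\label{ass:regularity}
  The functions $b_i$ and $\gamma_i$ are $C^2$, and there are positive constants
  $\underline\gamma,\overline\gamma,C_b$ for which
  \[
    \underline\gamma\le\gamma_i(x)\le\overline\gamma,
    \qquad |b(x)|\le C_b(1+|x|),
    \qquad x\in\R_+^K,\quad 1\le i\le K.
  \]
\end{assumption}

\begin{assumption}\label{ass:structure}
  Each drift can be written as $b_i(x)=x_i\beta_i(x)+m_i(x)$, where $\beta_i$ and
  $m_i$ are $C^2$ and
  \begin{equation}\label{eq:reserve}
    r_i(x):=m_i(x)-\tfrac14\gamma_i(x)x_{i+1}\ge0,\qquad x\in\R_+^K.
  \end{equation}
  In addition, to each $R>0$ there corresponds a finite constant $C_R$ with
  \begin{equation}\label{eq:transverse}
    x_j|\partial_jr_i(x)|^2\le C_R\,r_i(x),\qquad x\in[0,R]^K,\quad j\ne i.
  \end{equation}
\end{assumption}

The affine system satisfies these assumptions when $q_{i,i+1}\ge\gamma_i/4>0$ for
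all $i$. We prove the following two results. For $x_0\in(0,\infty)^K$ they are
Theorem~1.3 and Corollary~1.4 of \citet{XXa}.

\begin{theorem}[Strong existence]\label{thm:main}
  Let Assumptions \ref{ass:regularity} and \ref{ass:structure} hold, let
  $x_0\in\R_+^K$, and let the Brownian motion $W$ be given. Then \eqref{eq:sde} has a
  continuous nonnegative solution with $X_0=x_0$ that is adapted to the completed
  filtration generated by $W$. For each $T>0$ there is a constant $C_T$, not
  depending on $x_0$, such that
  \begin{equation}\label{eq:moment}
    \E\sup_{0\le t\le T}|X_t|^2\le C_T(1+|x_0|^2).
  \end{equation}
\end{theorem}

\begin{theorem}[Pathwise uniqueness]\label{thm:unique}
  Under the same assumptions, two solutions of \eqref{eq:sde} on the same filtered
  probability space, with the same Brownian motion and the same initial point
  $x_0\in\R_+^K$, are indistinguishable.
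\end{theorem}

The proof in \citet{XXa} shows that the solutions of smoothed equations are
relatively compact in $L^2$. This requires weighted bounds on their Malliavin
derivatives, occupation and downcrossing estimates at the boundary, and fractional
regularity in the Malliavin parameter. Pathwise uniqueness is then deduced from the
uniqueness in law of \citet{DP2}. We go in the opposite direction, and prove
Theorem~\ref{thm:unique} first by estimating the squared Hellinger distance
\begin{equation}\label{eq:H}
  H(x,\tx):=\sum_{i=1}^K\bigl(\sqrt{x_i}-\sqrt{\tx_i}\bigr)^2
\end{equation}
between two solutions.

The idea of comparing square roots is not new. \citet{Swa} used it for a diffusion
in the unit ball, and \citet{Deb} improved Swart's result by using other powers. The
closest work to ours is \citet{XXb}, which proves Hellinger stability for a cyclic
catalytic stochastic partial differential equation with affine drift. For spatially
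constant data that result applies to the affine system with
$q_{i,i+1}>\gamma_i/4$; it covers neither equality nor state-dependent $\gamma_i$.
Each of these arguments includes a separate study of the boundary. Swart uses an
explicit local time, and DeBlassie proves that no time is spent on the boundary.
Xiong and Xu use the strict inequality to obtain an entropy bound on the occupation
of states near zero, which removes a boundary error from their Hellinger estimate.

The contribution of this article is the observation that no such study is needed.
We apply It\^o's formula to $(\sqrt{u+\eps}-\sqrt{\tilde u+\eps})^2$. The resulting drift is
bounded above uniformly in $\eps$, and its upper limit as $\eps\downarrow0$ obeys the
required bound at \emph{every} pair of states, including those on the boundary. It
therefore does not matter how often the solutions visit the boundary, and equality
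in \eqref{eq:reserve} causes no difficulty. State dependence is handled by a second
observation: \eqref{eq:transverse} makes $\sqrt{r_i(x)+x_i}$ a locally Lipschitz
function of $(\sqrt{x_1},\ldots,\sqrt{x_K})$. Beyond basic stochastic calculus, we use
only the two textbook theorems stated in Section~\ref{sec3}.

Section~\ref{sec2} rewrites the coefficients, and Section~\ref{sec3} reduces
Theorem~\ref{thm:main} to Theorem~\ref{thm:unique}. Section~\ref{sec4} contains the
main estimate, which concerns a single coordinate. Section~\ref{sec5} sums it over
the coordinates and finishes both proofs.

\section{Square-root form of the coefficients}\label{sec2}

We begin by writing the nonnegative part of the drift as a sum of two squares. For
$x\in\R_+^K$, put
\[
  a_i(x):=\tfrac12\sqrt{\gamma_i(x)x_{i+1}},\qquad
  g_i(x):=\sqrt{r_i(x)+x_i},\qquad
  c_i(x):=\beta_i(x)-1.
\]
These functions are continuous, and
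\begin{equation}\label{eq:form}
  b_i(x)=c_i(x)x_i+g_i(x)^2+a_i(x)^2,
  \qquad \sigma_i(x)=2a_i(x)\sqrt{x_i}.
\end{equation}
The term $x_i$ is included in $g_i^2$ to deal with the direction $j=i$, which is
absent from \eqref{eq:transverse}.

\begin{lemma}[Lipschitz bounds in square-root coordinates]\label{lem:lip}
  For each $R>0$ there is $L_R<\infty$ such that, if $f(x)$ is any of
  $a_i(x)$, $g_i(x)$ and $c_i(x)\sqrt{x_i}$, then
  \[
    |f(x)-f(\tx)|\le L_R\,H(x,\tx)^{1/2},\qquad x,\tx\in[0,R]^K.
  \]
\end{lemma}

\begin{proof}
  Substitute $x_j=y_j^2$. We must show that $f$ is Lipschitz in
  $y\in[0,\sqrt R]^K$. The functions $\frac12\sqrt{\gamma_i(x)}\,y_{i+1}$ and
  $c_i(x)y_i$ are $C^1$ in $y$ on this closed cube, so only $g_i$ remains. On the open
  cube we have $g_i\ge y_i>0$ and
  \[
    \Bigl|\frac{\partial g_i}{\partial y_j}\Bigr|^2
    =\frac{x_j|\partial_jr_i(x)+\delta_{ij}|^2}{r_i(x)+x_i}.
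  \]
  For $j\ne i$ this is at most $C_R$ by \eqref{eq:transverse}. For $j=i$ it is at most
  $|\partial_ir_i(x)+1|^2$, which is bounded. Thus $g_i$ is Lipschitz on the open
  cube, and by continuity on its closure.
\end{proof}

\section{Reduction to pathwise uniqueness}\label{sec3}

This section contains the routine part of the argument. We use two classical facts
about an SDE on $\R^K$ with a fixed initial point $x_0$.
\begin{enumerate}[label=\textnormal{(\Alph*)},leftmargin=3em]
  \item If the coefficients are continuous and of at most linear growth, there is a
  weak solution defined for all times
  \citep[Chapter~IV, Theorems~2.3 and~2.4]{IW}.
  \item If a weak solution starting from $x_0$ exists, and pathwise uniqueness holds
  for solutions starting from $x_0$, then for any given Brownian motion there is a
  solution adapted to its completed natural filtration
  (\citealp{YW}; see \citealp[Lemma~21.17]{Kal}).
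\end{enumerate}

\begin{proposition}[From uniqueness to strong existence]\label{prop:reduction}
  Theorem~\ref{thm:unique} implies Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
  Extend the coefficients to $\R^K$ by $b_i(x):=b_i(x^+)$ and
  $\sigma_i(x):=\sigma_i(x^+)$, where $x^+$ is the coordinatewise positive part. The
  extensions are continuous, and $|b(x)|^2+\sum_i\sigma_i(x)^2\le C(1+|x|^2)$ for a
  constant $C$, by Assumption~\ref{ass:regularity}.

  \medskip
  \noindent\textbf{Step 1. Existence.}
  Let $X$ be any solution of the extended equation with $X_0=x_0\in\R_+^K$. By
  \eqref{eq:form}, $\sigma_i(x)=0$ and $b_i(x)\ge0$ whenever $x_i\le0$. Hence It\^o's
  formula for the nonincreasing $C^2$ function $\psi(u)=\max(-u,0)^3$ reduces to
  \[
    \psi(X_t^i)=\int_0^t\psi'(X_s^i)\,b_i(X_s)\dd s\le0.
  \]
  So $X$ stays in $\R_+^K$ and solves \eqref{eq:sde}. Theorem~\ref{thm:unique}
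  therefore gives pathwise uniqueness for the extended equation started from $x_0$,
  and (A) and (B) provide the required strong solution.

  \medskip
  \noindent\textbf{Step 2. The moment bound.}
  For $n>|x_0|$, let $\zeta_n=\inf\{t:|X_t|\ge n\}$ and
  $\phi_n(t)=\E\sup_{s\le t\wedge\zeta_n}|X_s|^2\le n^2$. The Cauchy--Schwarz and Doob
  inequalities give
  \[
    \phi_n(t)\le3|x_0|^2+3(T+4)C\int_0^t\bigl(1+\phi_n(s)\bigr)\dd s,\qquad t\le T.
  \]
  Apply Gronwall's inequality and let $n\to\infty$ to obtain \eqref{eq:moment}.
\end{proof}

\section{The Hellinger estimate}\label{sec4}

We now compare two scalar processes of the form \eqref{eq:form} driven by the same
one-dimensional Brownian motion $B$. The time argument is omitted from integrands.

\begin{proposition}[Comparison of square roots]\label{prop:key}
  Let $U,\tU,a,\ta\ge0$ and $g,\tg,c,\tc$ be continuous adapted processes with
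  \[
    \dd U=(cU+g^2+a^2)\dd t+2a\sqrt U\dd B,
    \qquad
    \dd\tU=(\tc\tU+\tg^2+\ta^2)\dd t+2\ta\sqrt{\tU}\dd B,
  \]
  and $U_0=\tU_0$. Let $\tau$ be a bounded stopping time such that all eight processes
  are bounded by a constant on $[0,\tau]$. Then
  \begin{equation}\label{eq:key}
    \E\Bigl(\sqrt{U_\tau}-\sqrt{\tU_\tau}\Bigr)^2
    \le\E\int_0^\tau\Bigl[(a-\ta)^2+(g-\tg)^2
    +\bigl(\sqrt U-\sqrt{\tU}\bigr)\bigl(c\sqrt U-\tc\sqrt{\tU}\bigr)\Bigr]\dd t.
  \end{equation}
\end{proposition}

\begin{proof}
  For $0<\eps\le1$, set $Y=\sqrt{U+\eps}$ and $\tY=\sqrt{\tU+\eps}$.

  \medskip
  \noindent\textbf{Step 1. It\^o's formula.}
  Since $1-U/Y^2=\eps/Y^2$, It\^o's formula gives
  \[
    \dd Y=\frac1{2Y}\Bigl(cU+g^2+\frac{\eps a^2}{Y^2}\Bigr)\dd t
    +\frac{a\sqrt U}{Y}\dd B,
  \]
  and likewise for $\tY$. (This standard computation also appears in the proof of
  Lemma~5.1 of \citealp{XXa}.) The martingale part of $(Y-\tY)^2$ thus has a bounded
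  integrand on $[0,\tau]$, and its drift is $F_\eps+G_\eps+A_\eps$, where
  \begin{align*}
    F_\eps&=(Y-\tY)\Bigl(\frac{cU}{Y}-\frac{\tc\tU}{\tY}\Bigr),
    \qquad
    G_\eps=(Y-\tY)\Bigl(\frac{g^2}{Y}-\frac{\tg^2}{\tY}\Bigr),\\
    A_\eps&=(Y-\tY)\Bigl(\frac{\eps a^2}{Y^3}-\frac{\eps\ta^2}{\tY^3}\Bigr)
    +\Bigl(\frac{a\sqrt U}{Y}-\frac{\ta\sqrt{\tU}}{\tY}\Bigr)^2.
  \end{align*}
  By the arithmetic--geometric mean inequality,
  \[
    G_\eps=g^2+\tg^2-\Bigl(g^2\frac{\tY}{Y}+\tg^2\frac{Y}{\tY}\Bigr)\le(g-\tg)^2.
  \]
  Expanding $A_\eps$ and using $U+\eps=Y^2$ and $\tU+\eps=\tY^2$, we find
  \begin{equation}\label{eq:J}
    A_\eps=a^2+\ta^2-J_\eps,
    \qquad
    J_\eps:=\frac{2a\ta\sqrt{U\tU}}{Y\tY}
    +\frac{\eps a^2\tY}{Y^3}+\frac{\eps\ta^2Y}{\tY^3}.
  \end{equation}
  Taking expectations, we obtain
  \begin{equation}\label{eq:pre}
    \E(Y_\tau-\tY_\tau)^2+\E\int_0^\tau J_\eps\dd t
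    \le\E\int_0^\tau\bigl[a^2+\ta^2+(g-\tg)^2+F_\eps\bigr]\dd t.
  \end{equation}

  \medskip
  \noindent\textbf{Step 2. Removing the regularization.}
  The three terms of $J_\eps$ are nonnegative. We claim that, at every $(t,\omega)$,
  \begin{equation}\label{eq:liminf}
    \liminf_{\eps\downarrow0}J_\eps\ge2a\ta.
  \end{equation}
  This is clear if $a\ta=0$. If $a\ta>0$, there are three cases.
  \begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=3em,itemsep=0pt]
    \item If $U>0$ and $\tU>0$, the first term of $J_\eps$ tends to $2a\ta$.
    \item If $U=\tU=0$, then $Y=\tY=\sqrt\eps$, and $J_\eps=a^2+\ta^2\ge2a\ta$.
    \item If exactly one of them vanishes, say $U=0<\tU$, the second term of $J_\eps$
    equals $a^2\tY/\sqrt\eps$ and tends to $+\infty$.
  \end{enumerate}
  This proves \eqref{eq:liminf}.

  Next, $0\le U/Y\le\sqrt U$ and $U/Y\to\sqrt U$, and the same holds for $\tU/\tY$. So
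  $F_\eps$ is bounded on $[0,\tau]$ uniformly in $\eps$, and converges to
  $(\sqrt U-\sqrt{\tU})(c\sqrt U-\tc\sqrt{\tU})$. Let $\eps=1/n\to0$ in \eqref{eq:pre},
  using Fatou's lemma and \eqref{eq:liminf} for $J_\eps$, and bounded convergence for the
  other terms. Subtracting the finite quantity $\E\int_0^\tau2a\ta\dd t$ from both sides
  gives \eqref{eq:key}.
\end{proof}

\section{Completion of the proofs}\label{sec5}

It remains to combine Proposition~\ref{prop:key} with Lemma~\ref{lem:lip}.

\begin{proof}[Proof of Theorems \ref{thm:unique} and \ref{thm:main}]
  Let $X$ and $\tX$ be solutions as in Theorem~\ref{thm:unique}. For $R>|x_0|$, define
  \[
    \tau_R:=\inf\{t\ge0:|X_t|\vee|\tX_t|\ge R\},
    \qquad
    h(t):=\E H(X_{t\wedge\tau_R},\tX_{t\wedge\tau_R})\le KR.
  \]
  By \eqref{eq:form}, Proposition~\ref{prop:key} applies to $U=X^i$, $\tU=\tX^i$,
  $B=W^i$ and $\tau=t\wedge\tau_R$, with the coefficients $a_i,g_i,c_i$ evaluated along
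  $X$ and along $\tX$. By Lemma~\ref{lem:lip}, the integrand in \eqref{eq:key} is at most
  $(2L_R^2+L_R)H(X,\tX)$. Summing over $i$ gives
  \[
    h(t)\le K(2L_R^2+L_R)\int_0^th(s)\dd s,
  \]
  so $h\equiv0$ by Gronwall's inequality. Since the paths are continuous, almost surely
  $X=\tX$ on $[0,\tau_R)$, and $\tau_R\to\infty$ as $R\to\infty$. This proves
  Theorem~\ref{thm:unique}. Theorem~\ref{thm:main} follows by
  Proposition~\ref{prop:reduction}.
\end{proof}

\begin{remark}
  The cyclic structure was used only to verify \eqref{eq:form}, Lemma~\ref{lem:lip} and
  linear growth. Both theorems therefore hold for any coefficients $b_i,\sigma_i$ of at
  most linear growth that have the form \eqref{eq:form}, where $a_i\ge0$, $g_i$ and $c_i$
  are locally Lipschitz functions of $(\sqrt{x_1},\ldots,\sqrt{x_K})\in\R_+^K$.
\end{remark}

\section*{AI Use Disclosure}
This article, including its proofs, was written by the AI model Claude.

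\begin{thebibliography}{99}

\bibitem[Athreya et~al.(2002)]{ABBP}
Athreya, S.~R., Barlow, M.~T., Bass, R.~F. and Perkins, E.~A. (2002).
Degenerate stochastic differential equations and super-Markov chains.
\emph{Probab. Theory Related Fields} \textbf{123}, 484--520.

\bibitem[Bass and Perkins(2003)]{BP}
Bass, R.~F. and Perkins, E.~A. (2003).
Degenerate stochastic differential equations with H\"older continuous coefficients
and super-Markov chains.
\emph{Trans. Amer. Math. Soc.} \textbf{355}, 373--405.

\bibitem[Dawson et~al.(2005)]{DFX}
Dawson, D.~A., Fleischmann, K. and Xiong, J. (2005).
Strong uniqueness for cyclically symbiotic branching diffusions.
\emph{Statist. Probab. Lett.} \textbf{73}, 251--257.

\bibitem[Dawson and Perkins(1998)]{DP}
Dawson, D.~A. and Perkins, E.~A. (1998).
Long-time behavior and coexistence in a mutually catalytic branching model.
\emph{Ann. Probab.} \textbf{26}, 1088--1138.

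\bibitem[Dawson and Perkins(2006)]{DP2}
Dawson, D.~A. and Perkins, E.~A. (2006).
On the uniqueness problem for catalytic branching networks and other singular
diffusions.
\emph{Illinois J. Math.} \textbf{50}, 323--383.

\bibitem[DeBlassie(2004)]{Deb}
DeBlassie, D. (2004).
Uniqueness for diffusions degenerating at the boundary of a smooth bounded set.
\emph{Ann. Probab.} \textbf{32}, 3167--3190.

\bibitem[Fleischmann and Xiong(2001)]{FX}
Fleischmann, K. and Xiong, J. (2001).
A cyclically catalytic super-Brownian motion.
\emph{Ann. Probab.} \textbf{29}, 820--861.

\bibitem[He(2009)]{He}
He, H. (2009).
Strong uniqueness for a class of singular SDEs for catalytic branching diffusions.
\emph{Statist. Probab. Lett.} \textbf{79}, 182--187.

\bibitem[Ikeda and Watanabe(1989)]{IW}
Ikeda, N. and Watanabe, S. (1989).
\emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed.
North-Holland, Amsterdam.

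\bibitem[Kallenberg(2002)]{Kal}
Kallenberg, O. (2002).
\emph{Foundations of Modern Probability}, 2nd ed. Springer, New York.

\bibitem[Swart(2002)]{Swa}
Swart, J.~M. (2002).
Pathwise uniqueness for a SDE with non-Lipschitz coefficients.
\emph{Stochastic Process. Appl.} \textbf{98}, 131--149.

\bibitem[Xiong and Xu(2026a)]{XXa}
Xiong, J. and Xu, W. (2026a).
Pathwise uniqueness for cyclically catalytic branching diffusions.
arXiv:2607.22220.

\bibitem[Xiong and Xu(2026b)]{XXb}
Xiong, J. and Xu, W. (2026b).
Strong well-posedness for cyclic catalytic reaction--diffusion SPDEs with mutation
and immigration.
arXiv:2610.41400.

\bibitem[Yamada and Watanabe(1971)]{YW}
Yamada, T. and Watanabe, S. (1971).
On the uniqueness of solutions of stochastic differential equations.
\emph{J. Math. Kyoto Univ.} \textbf{11}, 155--167.

\end{thebibliography}

\end{document}
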